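\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\title[Bricks in no heart]{Bricks in derived categories which lie in the heart of no $t$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
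\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Hara and Wemyss, \cite{HW}, prove that in several derived categories of finite type every object without negative self-extensions lies in the heart of a bounded $t$-structure. We consider whether this holds in general for bricks, that is, for objects without negative self-extensions whose endomorphisms are scalars.

We show that it does not. On projective space of dimension at least five, on a smooth projective threefold, and over an algebra of finite global dimension with four simple modules, there are bricks which lie in the heart of no $t$-structure on the bounded derived category. For any given number of degrees, the brick can be chosen so that its cohomology is spread over at least that many degrees for every $t$-structure. Over the algebra, a complex with three terms suffices, and this is best possible.
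\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{introduction}

Let $\T$ be the bounded derived category of a smooth projective variety or of a finite dimensional algebra over $\C$, with suspension functor $\Sigma$. We call an object $S$ of $\T$ a \textit{brick} if it has the following two properties:

$(1)$ $\Hom(S,\Sigma^{j}S)=0$ for all $j<0$;

$(2)$ $\End(S)=\C$.

\noindent Simple objects in hearts of $t$-structures are bricks, and so are the stable objects of a Bridgeland stability condition, \cite{Bridgeland}. On a variety, the objects satisfying $(1)$ are the points of Lieblich's stack of complexes, \cite{Lieblich}, and the bricks form the locus of simple complexes in it; see also Inaba, \cite{Inaba}. These moduli spaces are defined without reference to a $t$-structure, which raises the problem treated in this paper:
\begin{center}
\textit{Does every brick lie in the heart of some $t$-structure on $\T$?}
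\end{center}

There is a good deal of evidence in favour. A brick lies in the heart of the $t$-structure which it generates in the unbounded derived category, see \cite{AJS}, although this $t$-structure need not restrict to $\T$. On a curve, or over a hereditary algebra, every brick is a shift of a sheaf or module. For spherical objects on resolutions of Kleinian singularities, positive answers follow from the work of Ishii and Uehara, \cite{IU}, and of Bapat, Deopurkar and Licata, \cite{BDL}. The strongest results known to us are those of Hara and Wemyss, \cite{HW}. They show that condition $(1)$ alone puts $S$ in a bounded heart for all silting-discrete algebras, and for the null categories of Kleinian singularities and of threefold flops. Their method is to tilt repeatedly, shortening the complex $S$ as they go.

Outside finite type, condition $(1)$ alone is not enough. The object $\OO_{p}\oplus\Sigma^{2}\OO_{q}$ on the projective line is an easy counterexample; see Example \ref{twopoints}. It works because its two summands do not interact, and each of them does lie in a heart. Condition $(2)$ excludes examples of this kind, and we know of no earlier example of a brick lying in no heart.

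We shall give a negative answer to the problem, even for projective space. The failure can be made as large as one wishes: for each $\ell$ there is a brick whose cohomology fits into no interval of length less than $\ell$, whichever $t$-structure is used. We also show that the first tilt is always available, but that it may be impossible to shorten the complex any further.

There is no classification of the $t$-structures on these categories, so we need an obstruction which applies to all of them at once. It comes from the action of a connected algebraic group. Abramovich and Polishchuk proved that membership of a noetherian heart is an open condition in families, \cite{AP}, and Polishchuk used such results to show that connected groups preserve suitable stability conditions, \cite{Polishchuk}. These theorems need finiteness hypotheses on the heart. We avoid them by never moving the heart. We only move $S$ against the two truncations of one fixed test object, and for this ordinary semicontinuity is enough.

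Section \ref{definitions} introduces the width of an object and generic $\Hom$-spaces. In Section \ref{examples} we recall the positive results and state the main theorem, Theorem \ref{main}. Section \ref{bound} contains the obstruction. In Section \ref{towers} we build long bricks out of translates of a single sheaf, and in Section \ref{geometry} we apply this to a threefold and to projective space. The algebra is the subject of Section \ref{algebra}. Our method says nothing about rigid bricks, and we have no example on a surface; both cases are left as a question at the end.

\section{Terminology and notation}\label{definitions}

All categories, varieties and algebras are over $\C$, and $D$ denotes the vector space dual. For a complex $W$ we write $\sup W$ for the largest degree in which it has non-zero cohomology, with $\sup 0=-\infty$.

\subsection{Hearts and width}

We write a $t$-structure on a triangulated category $\T$ as $(\T^{\leqslant 0},\T^{\geqslant 0})$, and put $\T^{\leqslant a}=\Sigma^{-a}\T^{\leqslant 0}$ and $\T^{\geqslant a}=\Sigma^{-a}\T^{\geqslant 0}$; see \cite{BBD}. Thus $\Hom(\T^{\leqslant a},\T^{\geqslant a+1})=0$, and each object $X$ sits in a distinguished triangle
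$$X'\rightarrow X\rightarrow X''\rightarrow\Sigma X'$$
with $X'\in\T^{\leqslant a}$ and $X''\in\T^{\geqslant a+1}$. We do not assume that $t$-structures are bounded or non-degenerate.

\begin{definition}
The \textit{width} $w(S)$ of a non-zero object $S$ of $\T$ is the least value of $b-a$ such that $S\in\T^{\geqslant a}\cap\T^{\leqslant b}$ for some $t$-structure on $\T$.
\end{definition}

Since a shift of a $t$-structure is a $t$-structure, $S$ lies in a heart if and only if $w(S)=0$.

\subsection{Corigid objects and bricks}

The first of the following two terms is taken from \cite{Pauksztello}.

\begin{definition}
An object $S$ is \textit{corigid} if $\Hom(S,\Sigma^{j}S)=0$ for all $j<0$. A \textit{brick} is a corigid object with $\End(S)=\C$.
\end{definition}

The next lemma is standard.

\begin{lemma}\label{extension}
Let $A$ and $B$ be bricks such that $\Hom(A,\Sigma^{j}B)=0$ and $\Hom(B,\Sigma^{j}A)=0$ for all $j\leqslant 0$. If
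$$A\longrightarrow S\longrightarrow B\stackrel{\delta}{\longrightarrow}\Sigma A$$
is a distinguished triangle with $\delta\neq 0$, then $S$ is a brick.
\end{lemma}

\begin{proof}
The long exact sequences show that $S$ is corigid and that $\Hom(A,S)\cong\End(A)=\C$. They also identify $\Hom(B,S)$ with the kernel of the map $\End(B)\rightarrow\Hom(B,\Sigma A)$ sending $1$ to $\delta$, so $\Hom(B,S)=0$. Hence $S\neq 0$ and $\End(S)$ embeds in $\Hom(A,S)=\C$.
\end{proof}

\subsection{Generic Hom-spaces}

\begin{setup}\label{action}
Let $\Theta$ be a connected algebraic group. Suppose that each $\theta\in\Theta$ gives a triangulated autoequivalence $X\mapsto\theta X$ of $\T$, and that for all objects $X$ and $X'$:

$(1)$ $1X\cong X$ and $\theta(\theta'X)\cong(\theta\theta')X$;

$(2)$ the function $\theta\mapsto\dim\Hom(\theta X,X')$ is finite and upper semicontinuous;

$(3)$ there is an integer $j_{0}$ such that $\Hom(\theta X,\Sigma^{j}X')=0$ for all $\theta$ and all $j<j_{0}$.
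\end{setup}

We shall use three actions: $\PGL_{r+1}$ acting on $\PP^{r}$; an elliptic curve acting by tensor product with an algebraic family of line bundles; and $\C^{\times}$ acting by automorphisms on an algebra of finite global dimension. In each case the complexes $\RHom(\theta X,X')$ are the derived fibres of a perfect complex on $\Theta$, so $(2)$ and $(3)$ hold.

A statement is said to hold \textit{for general} $\theta$ if it holds on a non-empty Zariski open subset of $\Theta$. As $\Theta$ is irreducible, finitely many such statements hold simultaneously for general $\theta$.

\begin{definition}
In Setup \ref{action}, put
\begin{eqnarray*}
h^{j}(X,X') & = & \min_{\theta\in\Theta}\,\dim\Hom(\theta X,\Sigma^{j}X'),\\
\low(X,X') & = & \inf\,\{j \ | \ h^{j}(X,X')\neq 0\}\ \in\ \mathbb{Z}\cup\{\infty\}.
\end{eqnarray*}
\end{definition}

\begin{lemma}\label{generic}
In Setup \ref{action} the following hold.

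(i) For general $\theta$, both $\Hom(\theta X,\Sigma^{j}X')$ and $\Hom(X,\Sigma^{j}\theta X')$ have dimension $h^{j}(X,X')$. If $h^{j}(X,X')\neq 0$, then both are non-zero for every $\theta$, including $\theta=1$.

(ii) We have $h^{j}(\theta X,X')=h^{j}(X,X')=h^{j}(X,\theta X')$ for every $\theta$.

(iii) If $A\rightarrow B\rightarrow C\rightarrow\Sigma A$ is a distinguished triangle, then
\begin{eqnarray*}
h^{j}(X,B) & \leqslant & h^{j}(X,A)+h^{j}(X,C),\\
h^{j}(B,X) & \leqslant & h^{j}(A,X)+h^{j}(C,X).
\end{eqnarray*}
\end{lemma}

\begin{proof}
An upper semicontinuous function with values in $\mathbb{N}$ attains its minimum on a non-empty open set, and $\Hom(X,\Sigma^{j}\theta X')\cong\Hom(\theta^{-1}X,\Sigma^{j}X')$. This gives (i). Translation in $\Theta$ does not change the minimum, which gives (ii). For (iii), choose $\theta$ at which the three relevant minima are attained and use the long exact sequence.
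\end{proof}

\section{Some examples of objects inside and outside hearts}\label{examples}

\subsection{One tilt}

The following well known observation uses the tilting construction of Happel, Reiten and Smal\o, \cite{HRS}; compare \cite{HW}.

\begin{proposition}\label{tilt}
Let $\A$ be a noetherian abelian category and let $n\geqslant 1$. If $S\neq 0$ is a corigid object of $\D^{b}(\A)$ with cohomology in degrees $-n,\ldots,0$, then $w(S)\leqslant n-1$. If $n=1$, then $S$ lies in the heart of a bounded $t$-structure.
\end{proposition}

\begin{proof}
By truncation, $\Hom(H^{0}S,H^{-n}S)\cong\Hom(S,\Sigma^{-n}S)=0$. Let $\mathcal{F}$ consist of the objects of $\A$ receiving no non-zero map from $H^{0}S$, and let $\mathcal{G}$ consist of the objects with no non-zero map to $\mathcal{F}$. As $\A$ is noetherian, $(\mathcal{G},\mathcal{F})$ is a torsion pair. We have $H^{0}S\in\mathcal{G}$ and $H^{-n}S\in\mathcal{F}$. By \cite{HRS} there is a bounded $t$-structure given by
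\begin{eqnarray*}
\T^{\leqslant 0} & = & \{X \ | \ H^{j}X=0 \textnormal{ for } j>0,\ H^{0}X\in\mathcal{G}\},\\
\T^{\geqslant 0} & = & \{X \ | \ H^{j}X=0 \textnormal{ for } j<-1,\ H^{-1}X\in\mathcal{F}\},
\end{eqnarray*}
and $S\in\T^{\geqslant 1-n}\cap\T^{\leqslant 0}$.
\end{proof}

\subsection{Algebras of finite type}

The new heart in this proof need not be noetherian, so the argument cannot simply be repeated. Hara and Wemyss show that it can be repeated under a finiteness hypothesis. Recall that an algebra is \textit{silting-discrete} if, for each $n$, it has only finitely many basic silting complexes concentrated in degrees $-n,\ldots,0$.

\begin{theorem}[Hara and Wemyss, \cite{HW}]\label{hwtheorem}
Let $\Lambda$ be a silting-discrete finite dimensional algebra. An object of $\D^{b}(\modu\Lambda)$ is corigid if and only if it lies in the heart of a bounded $t$-structure.
\end{theorem}

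\subsection{A decomposable example}

\begin{example}\label{twopoints}
Let $p\neq q$ be points of $\PP^{1}$. The object $\OO_{p}\oplus\Sigma^{2}\OO_{q}$ is corigid, because its summands have disjoint supports. It lies in no bounded heart, as one can see from the classification of Gorodentsev, Kuleshov and Rudakov, \cite{GKR}. We recover this in Example \ref{twopointsagain}.
\end{example}

\subsection{Bricks of large width}

Our main theorem shows that the conclusion of Theorem \ref{hwtheorem} fails in general even for bricks.

\begin{theorem}\label{main}
(i) Let $r\geqslant 5$. For every $\ell$ there is a brick $S$ in $\D^{b}(\coh\PP^{r})$ with $w(S)\geqslant\ell$.

(ii) There is a smooth projective threefold $Y$ such that for every $\ell$ there is a brick $S$ in $\D^{b}(\coh Y)$ with $w(S)\geqslant\ell$.

(iii) There is an algebra $\Lambda$ of dimension $20$, with four simple modules and global dimension at most $3$, having the following property. For every $n\geqslant 1$ there is a complex $S_{n}$ in $\D^{b}(\modu\Lambda)$, concentrated in degrees $-n,\ldots,0$, such that $w(S_{n})=n-1$ and
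$$\Hom(S_{n},\Sigma^{j}S_{n})\cong\left\{\begin{array}{ll}
\C & \textnormal{if } j=0,1,\\
0 & \textnormal{otherwise.}
\end{array}\right.$$

In particular, each of these categories contains a brick which lies in the heart of no $t$-structure.
\end{theorem}

Part (iii) shows that the bound in Proposition \ref{tilt} is attained by a brick for every $n$. The brick $S_{2}$ has three terms and lies in no heart, and by that proposition no shorter example exists.

\begin{corollary}
Let $S$ be one of the bricks of Theorem \ref{main}, with $w(S)\geqslant\ell\geqslant 1$. For every stability condition, the largest and smallest Harder--Narasimhan phases of $S$ satisfy $\phi^{+}-\phi^{-}\geqslant\ell$. In particular, $S$ is never semistable.
\end{corollary}

\begin{proof}
The objects with phases in $(\phi^{+}-1,\phi^{+}]$ form the heart of a $t$-structure, \cite{Bridgeland}. For this $t$-structure $S\in\T^{\geqslant 0}\cap\T^{\leqslant m}$, where $m=\lfloor\phi^{+}-\phi^{-}\rfloor$. Hence $m\geqslant\ell$.
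\end{proof}

Parts (i) and (ii) of Theorem \ref{main} are proved in Section \ref{geometry}, and part (iii) in Section \ref{algebra}.

\section{A lower bound for the width}\label{bound}

We work in Setup \ref{action}. The idea is to compare $S$ with an auxiliary object $Z$, which plays the part of the point in Example \ref{twopoints}.

\begin{definition}\label{dimension}
An object $Z$ has \textit{generic dimension at most $d$} if:

$(1)$ $h^{0}(Z,X_{0})\neq 0$ for some object $X_{0}$;

$(2)$ $\low(X,Z)\leqslant d$ for every object $X$ with $h^{0}(Z,X)\neq 0$.
\end{definition}

Condition $(2)$ is a weak form of Serre duality. By Lemma \ref{generic}(ii) it holds, for instance, if the Serre functor takes each $\theta Z$ to $\Sigma^{d}\theta\theta_{0}Z$ for a fixed $\theta_{0}\in\Theta$, since then $h^{0}(Z,X)=h^{d}(X,Z)$.

\begin{definition}
An object $S$ has \textit{height at least $n$ over $Z$} if, for every object $X$,
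$$\low(S,X)\leqslant\low(Z,X)\quad\textnormal{and}\quad\low(X,S)\leqslant\low(X,Z)-n.$$
\end{definition}

\begin{proposition}\label{obstruction}
Suppose that $Z$ has generic dimension at most $d$ and that $S$ has height at least $n$ over $Z$. Then $w(S)\geqslant n-d$.
\end{proposition}

\begin{proof}
Take any $t$-structure with $S\in\T^{\geqslant a}\cap\T^{\leqslant b}$. Choose $X_{0}$ with $h^{0}(Z,X_{0})\neq 0$ and a distinguished triangle
$$X'\rightarrow X_{0}\rightarrow X''\rightarrow\Sigma X'$$
with $X'\in\T^{\leqslant b}$ and $X''\in\T^{\geqslant b+1}$.

We have $\Hom(S,\Sigma^{j}X'')=0$ for $j\leqslant 0$. By Lemma \ref{generic}(i),
$$0<\low(S,X'')\leqslant\low(Z,X''),$$
so $h^{0}(Z,X'')=0$. Lemma \ref{generic}(iii) now gives $h^{0}(Z,X')\neq 0$, and therefore
$$\low(X',S)\leqslant\low(X',Z)-n\leqslant d-n.$$
By Lemma \ref{generic}(i) again, $\Hom(X',\Sigma^{j}S)\neq 0$ for some $j\leqslant d-n$. But $X'\in\T^{\leqslant b}$ and $\Sigma^{j}S\in\T^{\geqslant a-j}$, so $b\geqslant a-j\geqslant a+n-d$.
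\end{proof}

\begin{example}\label{twopointsagain}
Let $\PGL_{2}$ act on $\PP^{1}$ and take $Z=\OO_{p}$. By Serre duality $Z$ has generic dimension at most $1$, with $X_{0}=\Sigma\OO$. The object $S=\OO_{p}\oplus\Sigma^{2}\OO_{q}$ has height at least $2$ over $Z$, because $Z$ and a translate of $\Sigma^{2}Z$ are direct summands of it. Hence $w(S)\geqslant 1$.
\end{example}

\section{Bricks built from translates of a sheaf}\label{towers}

We next join translates of $Z$, placed in many different degrees, into a single brick without losing height.

\begin{setup}\label{chain}
Let $\T=\D^{b}(\coh Y)$ for a smooth projective variety $Y$, with an action as in Setup \ref{action} which preserves $\coh Y$. Let $Z$ be a coherent sheaf with $\End(Z)=\C$. Suppose that $Z_{i}=\theta_{i}Z$, for $i\geqslant 0$, are translates of $Z$ such that:

$(1)$ $\Hom(Z_{i},Z_{i+1})=\Ext^{1}(Z_{i},Z_{i+1})=0$ and $\Ext^{2}(Z_{i},Z_{i+1})\neq 0$;

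$(2)$ $\RHom(Z_{i},Z_{k})=0$ whenever $k\geqslant i+2$.
\end{setup}

\begin{lemma}\label{towerbrick}
In Setup \ref{chain}, for each $n\geqslant 0$ there is a brick $S_{n}$ with $H^{-i}S_{n}\cong Z_{i}$ for $0\leqslant i\leqslant n$ and no other cohomology.
\end{lemma}

\begin{proof}
Put $S_{0}=Z_{0}$, and suppose that $S_{n}$ has been constructed. Let $A=\Sigma^{n+1}Z_{n+1}$. The cone of the truncation map $\Sigma^{n}Z_{n}\rightarrow S_{n}$ has cohomology sheaves $Z_{0},\ldots,Z_{n-1}$. Condition $(2)$ therefore gives
$$\Hom(S_{n},\Sigma^{j}A)\cong\Ext^{j+1}(Z_{n},Z_{n+1})\quad\textnormal{for all } j.$$
By $(1)$ this vanishes for $j\leqslant 0$ and is non-zero for $j=1$. Also $\Hom(A,\Sigma^{j}S_{n})=0$ for $j\leqslant 0$, because $A$ sits in degree $-n-1$ and $S_{n}$ sits in degrees at least $-n$. Complete a non-zero map $S_{n}\rightarrow\Sigma A$ to a distinguished triangle
$$A\rightarrow S_{n+1}\rightarrow S_{n}\rightarrow\Sigma A.$$
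Then $S_{n+1}$ has the required cohomology, and it is a brick by Lemma \ref{extension}.
\end{proof}

\begin{lemma}\label{towerheight}
The brick $S_{n}$ has height at least $n$ over $Z$.
\end{lemma}

\begin{proof}
Fix an object $X$. There is nothing to prove in either inequality when its right hand side is infinite.

Let $m=\low(Z,X)$ be finite. Truncation gives a distinguished triangle $K\rightarrow S_{n}\rightarrow Z_{0}\rightarrow\Sigma K$, where $K$ is an iterated extension of the $\Sigma^{i}Z_{i}$ with $1\leqslant i\leqslant n$. By Lemma \ref{generic}(ii) and (iii),
$$0<h^{m}(Z_{0},X)\leqslant h^{m}(S_{n},X)+\sum_{i=1}^{n}h^{m-1-i}(Z,X).$$
The sum vanishes by the choice of $m$. Hence $\low(S_{n},X)\leqslant m$.

Now let $m=\low(X,Z)$ be finite. There is a distinguished triangle $\Sigma^{-1}Q\rightarrow\Sigma^{n}Z_{n}\rightarrow S_{n}\rightarrow Q$, where $Q$ is an iterated extension of the $\Sigma^{i}Z_{i}$ with $0\leqslant i<n$. In the same way,
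$$0<h^{m-n}(X,\Sigma^{n}Z_{n})\leqslant h^{m-n}(X,S_{n})+\sum_{i=0}^{n-1}h^{m-n-1+i}(X,Z),$$
and the sum vanishes. Hence $\low(X,S_{n})\leqslant m-n$.
\end{proof}

Together with Proposition \ref{obstruction}, these two lemmas prove the following.

\begin{proposition}\label{criterion}
In Setup \ref{chain}, suppose that $Z$ has generic dimension at most $d$. Then for each $n\geqslant 0$ there is a brick $S_{n}$ in $\D^{b}(\coh Y)$ with $w(S_{n})\geqslant n-d$. \qed
\end{proposition}

\section{Bricks of large width on a threefold and on projective space}\label{geometry}

\subsection{The threefold}

We begin with the easier case, in which the canonical bundle moves $Z$ within its own orbit.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $E$ be an elliptic curve and let $N\in\Pic^{0}(E)$ have infinite order. Put $F=\PP^{1}\times E$ and $\mathcal{N}=\OO(-2)\boxtimes N$. Let $Y$ be the $\PP^{1}$-bundle over $F$ which compactifies the total space of $\mathcal{N}$. We identify $F$ with the zero section, whose normal bundle is $\mathcal{N}$. The group $\Theta=\Pic^{0}(E)$ acts on $\D^{b}(\coh Y)$ by tensor product with line bundles pulled back along $Y\rightarrow E$. Let $Z=\OO_{F}$.

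The resolution $\OO_{Y}(-F)\rightarrow\OO_{Y}$ of $Z$ gives a distinguished triangle with terms
$$\Sigma^{-1}R\Gamma(F,\mathcal{N}\otimes\theta)\longrightarrow\RHom(Z,\theta Z)\longrightarrow R\Gamma(F,\theta).$$
By the K\"unneth formula, the outer terms are $\Sigma^{-2}R\Gamma(E,N\otimes\theta)$ and $R\Gamma(E,\theta)$. A non-trivial line bundle of degree zero on $E$ has no cohomology. Thus $\RHom(Z,\theta Z)=0$ unless $\theta$ is $\OO_{E}$ or $N^{-1}$, and for $\theta=N^{-1}$ its cohomology is one-dimensional in degrees $2$ and $3$ and zero elsewhere. So the sheaves $Z_{i}=N^{-i}Z$ satisfy Setup \ref{chain}.

By adjunction, $\omega_{Y}|_{F}\cong\omega_{F}\otimes\mathcal{N}^{-1}$ is the pullback of $N^{-1}$. Hence the Serre functor takes $\theta Z$ to $\Sigma^{3}\theta N^{-1}Z$. If $y$ is a point of $F$, then $\Hom(\theta Z,\OO_{y})\neq 0$ for all $\theta$. Therefore $Z$ has generic dimension at most $3$, and Proposition \ref{criterion} gives bricks with $w(S_{n})\geqslant n-3$.
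\end{proof}

\subsection{A simple bundle which detects every complex}

On projective space the canonical bundle has non-zero degree on every curve, so this argument is not available. We shall instead choose $Z$ so that twisting by a line bundle makes little difference. The starting point is that a vector bundle on a curve which is right or left orthogonal to a non-zero bundle is semistable. This is the easy half of Faltings' criterion, \cite{Faltings}. We apply it to a bundle which is simple but unstable.

Let $C$ be a smooth projective curve of genus $g\geqslant 3$. Since the line bundles of degree one form a $g$-dimensional family, we may choose one, $L$, with $H^{0}(L)=0$. Then $\dim H^{1}(L)=g-2>0$, so there is a non-split extension
$$0\rightarrow L\rightarrow V\rightarrow\OO_{C}\rightarrow 0.$$
Put $F=C\times C$ and $U=V\boxtimes V$.

\begin{lemma}\label{detect}
We have $\End(U)=\C$, and $\sup\RHom(U,W)\geqslant\sup W$ for every object $W$ of $\D^{b}(\coh F)$.
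\end{lemma}

\begin{proof}
There are no non-zero maps between $L$ and $\OO_{C}$ in either direction. So $\End(V)=\C$ by Lemma \ref{extension}, and $\End(U)=\C$ by the K\"unneth formula.

Let $G$ be a non-zero coherent sheaf on $C$ with $\Hom(V,G)=0$. Then $G$ has no torsion, so it has positive rank $\rho$. Moreover $H^{0}(G)=0$, as $\OO_{C}$ is a quotient of $V$. By Riemann--Roch,
$$\chi(V,G)=2\chi(G)-\rho<0,$$
so $\Ext^{1}(V,G)\neq 0$. Thus $\RHom(V,G)\neq 0$ for every non-zero coherent sheaf $G$. Each object of $\D^{b}(\coh C)$ is the direct sum of its shifted cohomology sheaves, and so
\begin{equation}\label{curve}
\sup\RHom(V,G)\geqslant\sup G\quad\textnormal{for all } G\in\D^{b}(\coh C).
\end{equation}

Now let $W\neq 0$ be an object of $\D^{b}(\coh F)$ and put $b=\sup W$. Write $p_{1}$ and $p_{2}$ for the projections and $G=Rp_{2*}(p_{1}^{*}V^{\vee}\otimes W)$, so that $\RHom(U,W)\cong\RHom(V,G)$. Choose $y\in C$ such that $C\times\{y\}$ meets the support of $H^{b}W$. By Nakayama's lemma, the derived restriction $W_{y}$ of $W$ to this curve has $\sup W_{y}=b$. By base change, the derived fibre of $G$ at $y$ is $\RHom(V,W_{y})$, which has cohomology in some degree at least $b$ by \eqref{curve}. Hence $\sup G\geqslant b$, and a second application of \eqref{curve} finishes the proof.
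\end{proof}

\subsection{Projective space}

Let $r\geqslant 5$ and $\Theta=\PGL_{r+1}$. Every smooth projective surface embeds in $\PP^{5}$, so we may fix an embedding $\iota:F\rightarrow\PP^{r}$ of $F=C\times C$. Put $Z=\iota_{*}U$, so that $\End(Z)=\C$.

\begin{lemma}\label{pdimension}
The sheaf $Z$ has generic dimension at most $r+2$.
\end{lemma}

\begin{proof}
Write $\omega$ for the canonical bundle of $\PP^{r}$. Choose $k$ with $H^{0}(Z(k))\neq 0$ and put $X_{0}=\Sigma^{r}\omega(-k)$. By Serre duality, $\Hom(\theta Z,X_{0})\cong DH^{0}((\theta Z)(k))\neq 0$ for all $\theta$. This gives condition $(1)$ of Definition \ref{dimension}.

For condition $(2)$, suppose that $\low(X,Z)>r+2$. We must show that $h^{0}(Z,X)=0$. By Setup \ref{action}$(3)$ and Lemma \ref{generic}(i), there is a single $\theta$ such that $\Hom(\theta X,\Sigma^{j}Z)=0$ for all $j\leqslant r+2$. Put $W=L\iota^{*}(\theta X)$. By adjunction and Serre duality on $F$,
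$$\Hom(U,\Sigma^{2-j}W\otimes\omega_{F})\cong D\Hom(W,\Sigma^{j}U)=0\quad\textnormal{for } j\leqslant r+2.$$
Lemma \ref{detect}, applied to $W\otimes\omega_{F}$, gives $\sup W<-r$. Serre duality on $\PP^{r}$ now shows that
$$D\Hom(Z,\theta X)\cong\Hom(W,\Sigma^{r}U\otimes\iota^{*}\omega)=0.$$
Hence $h^{0}(Z,X)=0$.
\end{proof}

\begin{lemma}\label{pchain}
There are translates $Z_{i}=\theta_{i}Z$ satisfying Setup \ref{chain}.
\end{lemma}

\begin{proof}
We choose $\theta_{i}$ inductively so that, for the surfaces $F_{i}=\theta_{i}F$, consecutive ones meet in exactly one point and all other pairs are disjoint. Put $\theta_{0}=1$. Given $F_{0},\ldots,F_{i}$, pick a point $x\in F_{i}$ lying on none of the earlier surfaces, and a translate $F'$ of $F$ passing through $x$. The stabiliser of $x$ in $\Theta$ is connected and acts transitively on $\PP^{r}\setminus\{x\}$. Since $2+2<r$, Kleiman's theorem, \cite{Kleiman}, shows that a general element $\gamma$ of the stabiliser moves $F'\setminus\{x\}$ away from $F_{0}\cup\cdots\cup F_{i}$. Take $F_{i+1}=\gamma F'$.

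Condition $(2)$ of Setup \ref{chain} holds because the supports are disjoint. For condition $(1)$, the local $\Ext$-sheaves of $Z_{i}$ and $Z_{i+1}$ are supported at $x$. So $\Ext^{j}(Z_{i},Z_{i+1})$ is a direct sum of a positive number of copies of $\Ext^{j}_{R}(R/I,M)$, where $R$ is the local ring of $\PP^{r}$ at $x$, the ideal $I$ defines $F_{i}$, and $M$ is the local ring of $F_{i+1}$ at $x$. By Rees' theorem, the least $j$ for which this group is non-zero is the length of a maximal $M$-regular sequence in $I$; see \cite[Theorem 1.2.5]{BH}. This length is $2$, because $M$ is regular of dimension two and $IM$ is primary to its maximal ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemmas \ref{pdimension} and \ref{pchain} and Proposition \ref{criterion}, there are bricks $S_{n}$ in $\D^{b}(\coh\PP^{r})$ with $w(S_{n})\geqslant n-r-2$.
\end{proof}

\section{An algebra for which the bound of Proposition \ref{tilt} is attained}\label{algebra}

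To obtain the exact width, we join the translates of $Z$ by homomorphisms instead of second extensions. Unwanted self-extensions are removed by a scalar of infinite order in the relations, a device which goes back to Schulz, \cite{Schulz}.

\begin{setup}\label{algebrasetup}
Let $\Gamma$ be the algebra of the quiver with arrows $\alpha:1\rightarrow 2$ and $\beta:2\rightarrow 1$ and the relation $\alpha\beta=0$, where paths are composed from right to left. It has dimension $5$ and global dimension $2$. Let $e$ be the idempotent at the vertex $1$. The projective module $P=\Gamma e$ has the basis
$$u_{0}=e,\qquad u_{1}=\alpha,\qquad u_{2}=\beta\alpha,$$
and $eP$ is spanned by $u_{0}$ and $u_{2}$. Let $\sigma$ be the automorphism of $\Gamma$ which fixes the vertices and $\beta$ and sends $\alpha$ to $2\alpha$. Its restriction $\varphi$ to $P$ fixes $u_{0}$ and doubles $u_{1}$ and $u_{2}$.

Let $\Lambda$ be the triangular matrix algebra
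$$\Lambda=\left(\begin{array}{cc}\Gamma & 0\\ \Gamma\oplus\Gamma_{\sigma} & \Gamma\end{array}\right),$$
where $\Gamma_{\sigma}$ is $\Gamma$ with the right action twisted by $\sigma$. A $\Lambda$-module is a quadruple $X=(X_{s},X_{t},a,b)$. Here $X_{s}$ and $X_{t}$ are $\Gamma$-modules, $a:X_{s}\rightarrow X_{t}$ is $\Gamma$-linear, and $b:X_{s}\rightarrow X_{t}$ is a linear map with $b(\gamma v)=\sigma(\gamma)b(v)$. The group $\Theta=\C^{\times}$ acts by rescaling $b$. For $\lambda\in\C^{\times}$ put
$$Z_{\lambda}=(P,P,1,\lambda\varphi),$$
and let $Z=Z_{1}$. Thus $\theta Z_{\lambda}=Z_{\theta\lambda}$.
\end{setup}

The algebra $\Lambda$ has dimension $20$ and four simple modules. The bimodule $M=\Gamma\oplus\Gamma_{\sigma}$ is projective on each side, so the standard exact sequence
$$0\rightarrow(0,M\otimes_{\Gamma}X_{s})\rightarrow(X_{s},M\otimes_{\Gamma}X_{s})\oplus(0,X_{t})\rightarrow X\rightarrow 0$$
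shows that $\Lambda$ has global dimension at most $3$.

For a complex $X$ of $\Lambda$-modules, let $K_{\lambda}(X)$ be the mapping cone of $b-\lambda a:eX_{s}\rightarrow eX_{t}$.

\begin{lemma}\label{formulae}
For every object $X$ of $\D^{b}(\modu\Lambda)$ we have
$$\RHom(Z_{\lambda},X)\cong\Sigma^{-1}K_{\lambda}(X)\quad\textnormal{and}\quad\RHom(X,Z_{\lambda})\cong DK_{2\lambda}(X).$$
Consequently $Z$ has generic dimension at most $1$.
\end{lemma}

\begin{proof}
The functors $X\mapsto eX_{s}$ and $X\mapsto eX_{t}$ on $\modu\Lambda$ are represented by projective modules $P_{s}$ and $P_{t}$, of dimensions $9$ and $3$. Their duals are represented by injective modules $I_{s}$ and $I_{t}$, of dimensions $3$ and $9$.

Let $X$ be a module. A homomorphism $Z_{\lambda}\rightarrow X$ is determined by the image $v\in eX_{s}$ of $u_{0}$, and the only condition on $v$ is $bv=\lambda av$. Hence $Z_{\lambda}$ is the cokernel of the map $P_{t}\rightarrow P_{s}$ given by $b-\lambda a$. This map is injective because $\dim Z_{\lambda}=6$. It is therefore a projective resolution, which gives the first formula.

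Let $u_{2}^{*}:eP\rightarrow\C$ be the coefficient of $u_{2}$. The corresponding map $P\rightarrow D(e\Gamma)$ is non-zero on the simple socle $\C u_{2}$ of $P$, and both modules have dimension $3$, so it is an isomorphism. Thus $f\mapsto u_{2}^{*}f$ identifies $\Hom_{\Gamma}(N,P)$ with $D(eN)$ for every $\Gamma$-module $N$. A homomorphism $X\rightarrow Z_{\lambda}$ is the same as a $\Gamma$-linear map $f:X_{t}\rightarrow P$ for which the $\Gamma$-linear map $\varphi^{-1}fb-\lambda fa$ vanishes. As $u_{2}^{*}\varphi^{-1}=\frac{1}{2}u_{2}^{*}$, this says that $u_{2}^{*}f$ vanishes on the image of $b-2\lambda a$. Hence $Z_{\lambda}$ is the kernel of the map $I_{t}\rightarrow I_{s}$ given by $b-2\lambda a$. This map is surjective by dimension, so it is an injective resolution. This gives the second formula.

It follows that $\Hom(X,\Sigma Z_{\lambda})\cong D\Hom(Z_{2\lambda},X)$ for all complexes $X$, and so $h^{0}(Z,X)=h^{1}(X,Z)$. Finally, the module $X_{0}=(P,0,0,0)$ has $\Hom(Z_{\lambda},X_{0})\cong eP\neq 0$ for all $\lambda$.
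\end{proof}

In $Z_{\lambda}$ we have $bu_{2}=2\lambda au_{2}$, so there is a homomorphism $\varepsilon:Z_{2\lambda}\rightarrow Z_{\lambda}$ sending $u_{0}$ to $u_{2}$. It kills $u_{1}$ and $u_{2}$, so the composite of two such maps is zero. For $n\geqslant 0$ let $S_{n}$ be the complex
$$Z_{2^{n}}\stackrel{\varepsilon}{\longrightarrow}\cdots\stackrel{\varepsilon}{\longrightarrow}Z_{4}\stackrel{\varepsilon}{\longrightarrow}Z_{2}\stackrel{\varepsilon}{\longrightarrow}Z_{1},$$
with $Z_{1}$ in degree zero, and put $S_{-1}=0$.

\begin{lemma}\label{algebrabrick}
For $n\geqslant 1$, the space $\Hom(S_{n},\Sigma^{j}S_{n})$ is one-dimensional for $j=0,1$ and zero otherwise.
\end{lemma}

\begin{proof}
The map $a$ identifies the complexes $e(S_{n})_{s}$ and $e(S_{n})_{t}$. Their cohomology is spanned by $u_{0}$ in degree $0$, on which $b$ acts by $1$, and by $u_{2}$ in degree $-n$, on which $b$ acts by $2^{n+1}$. By Lemma \ref{formulae}, $\RHom(Z_{2^{i}},S_{n})=0$ for $1\leqslant i\leqslant n$, while $\RHom(Z_{1},S_{n})$ has one-dimensional cohomology in degrees $0$ and $1$ and no other cohomology. The vanishing shows that the inclusion $Z_{1}\rightarrow S_{n}$ induces an isomorphism $\RHom(S_{n},S_{n})\cong\RHom(Z_{1},S_{n})$.
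\end{proof}

\begin{lemma}\label{algebraheight}
For $n\geqslant 1$, the complex $S_{n}$ has height at least $n$ over $Z$.
\end{lemma}

\begin{proof}
Let $m=\low(Z,X)$ be finite, and suppose that $h^{m}(S_{n},X)=0$. Put $Q=S_{n}/S_{0}$ and $Q'=S_{n}/S_{1}$. The complex $Q'$ is an iterated extension of translates of $\Sigma^{i}Z$ with $i\geqslant 2$, so $h^{m+1}(Q',X)=0$ by Lemma \ref{generic}. Hence, for general $\theta$, both maps in
$$\Hom(Z_{\theta},\Sigma^{m}X)\rightarrow\Hom(\theta Q,\Sigma^{m+1}X)\rightarrow\Hom(Z_{2\theta},\Sigma^{m}X)$$
are injective. Here the first is the connecting map for $Z_{\theta}\rightarrow\theta S_{n}\rightarrow\theta Q$, and the second is restriction to the subcomplex $\Sigma Z_{2\theta}$ of $\theta Q$. Up to sign, their composite is composition with $\varepsilon$. Choose $\theta$ so that this injectivity holds at both $\theta$ and $2\theta$. Then composition with $\varepsilon^{2}=0$ is injective on $\Hom(Z_{\theta},\Sigma^{m}X)$, contradicting $h^{m}(Z,X)\neq 0$. Therefore $\low(S_{n},X)\leqslant m$.

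Now let $m=\low(X,Z)$ be finite, and suppose that $h^{m-n}(X,S_{n})=0$. By Lemma \ref{generic} we also have $h^{m-n+1}(X,S_{n-2})=0$. Hence, for general $\theta$, both maps in
$$\Hom(X,\Sigma^{m}Z_{2^{n}\theta})\rightarrow\Hom(X,\Sigma^{m-n+1}\theta S_{n-1})\rightarrow\Hom(X,\Sigma^{m}Z_{2^{n-1}\theta})$$
are injective. Their composite is again composition with $\pm\varepsilon$. Using this at $\theta$ and $\theta/2$ gives $\Hom(X,\Sigma^{m}Z_{2^{n}\theta})=0$, contradicting $h^{m}(X,Z)\neq 0$. Therefore $\low(X,S_{n})\leqslant m-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The self-extensions of $S_{n}$ are given by Lemma \ref{algebrabrick}. Lemmas \ref{formulae} and \ref{algebraheight} and Proposition \ref{obstruction} give $w(S_{n})\geqslant n-1$, and Proposition \ref{tilt} gives the opposite inequality.
\end{proof}

This completes the proof of Theorem \ref{main}. Every brick constructed here moves in a non-trivial family, and the proof depends on this. Our geometric examples also begin in dimension three, whereas on a curve every brick lies in a heart. Two cases therefore remain.

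\begin{question}
Let $S$ be a brick in the bounded derived category of a smooth projective variety $Y$. Must $S$ lie in the heart of a $t$-structure if $\Hom(S,\Sigma S)=0$? Must it do so if $Y$ is a surface?
\end{question}

\end{document}
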